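\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

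\title{Flattening of pure covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that a map of \(\QQ\)-algebras is pure
  if and only if it arises from an equivariant faithfully flat map
  by taking invariants under a linearly reductive group scheme.
  Consequently, in characteristic zero,
  flat covers and good quotients generate the pure topology.
  This answers a question of Andr\'e and Fiorot over~\(\QQ\).
  The characterization fails in every positive characteristic,
  where we construct pure maps that do not become fpqc covers
  after any module-split base change.
\end{abstract}

\maketitle

A topology on schemes becomes tractable
once its covers can be made flat
by a base change of a controlled kind.

\begin{example}[Raynaud--Gruson, Rydh]
  A finitely presented v~cover of an affine scheme
  has sections Zariski locally
  after base change along a proper surjection
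  \cite[Theorem~3.12]{Rydh10}.
  This rests on flattening by blowups~\cite{RaynaudGruson71}.
\end{example}

We look for such a statement for the pure topology.
All rings are commutative.
A ring map \(A\to B\) is \emph{pure}
if it stays injective after tensoring with every \(A\)-module.
These maps are the singleton covers in
the finest finitary subcanonical topology on affine schemes
\cite{Olivier70,AndreFiorot22}.
We say that \(A\to B\) is \emph{module-split}
if it has an \(A\)-linear retraction,
and that it is an \emph{fpqc cover}
if \(B\) maps over~\(A\) to a faithfully flat \(A\)-algebra.
Either condition implies purity.

\begin{example}\label{e:noetherian}
  A pure map out of a complete noetherian local ring is module-split
  \cite[Lemma~1.2]{Fedder83}; see also~\cite{AndreFiorot22}.
  Hence a pure map out of a noetherian ring~\(A\)
  becomes module-split over the faithfully flat \(A\)-algebra
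  \(\prod_{\mathfrak{m}}\widehat{A}_{\mathfrak{m}}\).
  It need not be an fpqc cover, even when it is finite
  \cite{RaynaudGruson71,AndreFiorot22}.
\end{example}

\begin{example}[Aoki--Burklund]\label{e:ab}
  For a regular cardinal~\(\kappa\) and a ring~\(A\),
  consider the reduced power
  \[
    A^{[\kappa]}\coloneqq
    \varinjlim_{\alpha<\kappa}\prod_{\alpha\leq\beta<\kappa}A.
  \]
  The map \(A\to A^{[\kappa]}\) is a \(\kappa\)-filtered colimit
  of maps with ring retractions, so it is pure.
  By \cite[Theorem~6]{AokiBurklund26} and its proof,
  it need not be an fpqc cover.
  That proof uses only \(A\)-linearity,
  so the map need not even become module-split
  after a faithfully flat base change.
  Aoki and Burklund conclude that the flat topology,
  unlike the pure one,
  is never the finest finitary topology~\(\tau_{F}\)
  for which a given accessible presheaf~\(F\) is a sheaf.
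\end{example}

\begin{question}\label{q:main}
  What must be added to the flat covers to generate the pure topology?
  In particular, do the module-split maps suffice?
\end{question}

The second question is raised by Andr\'e and Fiorot
\cite[Introduction]{AndreFiorot22}.
Example~\ref{e:noetherian} settles it over noetherian rings,
and Example~\ref{e:ab} shows that this argument does not extend.

An affine group scheme~\(G\) over a field is \emph{linearly reductive}
if taking invariants of its representations is exact.
Over~\(\QQ\), this holds for every product of general linear groups,
possibly infinite.
When such a~\(G\) acts on an algebra~\(R\),
we call \(R^{G}\to R\) a \emph{good quotient}.
The Reynolds operator makes it module-split.

Faithfully flat maps and good quotients
are the two classical sources of pure maps.
Our answer to Question~\ref{q:main} is that
over~\(\QQ\) they account for all of them:
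\emph{Every pure map is of the form \(R^{G}\to S^{G}\)
with \(G\) linearly reductive
and \(R\to S\) equivariant and faithfully flat}
(Theorem~\ref{t:main}).
This appears to be new even for finite maps
between finitely generated \(\QQ\)-algebras.
In positive characteristic the statement is false
(Theorem~\ref{t:p}).

The idea of recovering an algebra from the invariants
of a universal family of matrices
comes from Procesi's formal inverse
to the Cayley--Hamilton theorem~\cite{Procesi87}.
That theorem needs a trace satisfying a Cayley--Hamilton identity,
which a pure map does not provide.
We therefore spread the multiplication over a poset,
so that no module maps to itself and no traces occur.

\begin{definition}\label{d:system}
  Let \(P\) be a poset and \(C\) a ring.
  A \emph{\(P\)-system} over~\(C\) consists of
  \(C\)-modules~\(E_{i}\) with elements \(e_{i}\in E_{i}\) for \(i\in P\),
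  together with linear maps \(\phi_{ij}\colon E_{i}\to E_{j}\)
  and symmetric bilinear maps
  \(\mu_{ij}\colon E_{i}\times E_{i}\to E_{j}\) for \(i<j\).
  For \(u,v,w\in E_{i}\), we require
  \[
    \phi_{ij}(e_{i})=e_{j},\qquad
    \mu_{ij}(e_{i},u)=\phi_{ij}(u)
  \]
  whenever \(i<j\), and
  \begin{gather*}
    \phi_{jl}\phi_{ij}=\phi_{il},\qquad
    \phi_{jl}\mu_{ij}(u,v)=\mu_{il}(u,v)=\mu_{jl}(\phi_{ij}u,\phi_{ij}v),\\
    \mu_{jl}(\mu_{ij}(u,v),\phi_{ij}w)=\mu_{jl}(\phi_{ij}u,\mu_{ij}(v,w))
  \end{gather*}
  whenever \(i<j<l\).
\end{definition}

If \(P\) is directed and has no maximal element,
then \(\varinjlim_{i}E_{i}\) is a \(C\)-algebra.
Its unit is the class of~\(e_{i}\),
and the product of the classes of \(u,v\in E_{i}\)
is the class of \(\mu_{ij}(u,v)\) for any \(j>i\).

\begin{lemma}\label{l:system}
  Every \(A\)-algebra~\(B\) is the colimit
  of an \(I\)-system of finitely presented \(A\)-modules
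  for some directed poset~\(I\) with no maximal element.
\end{lemma}

\begin{proof}
  Write the module~\(B\) as a directed colimit
  of finitely presented modules \((M_{\lambda})_{\lambda\in\Lambda}\).
  Passing to a cofinal subset,
  we may lift~\(1\) compatibly to all~\(M_{\lambda}\).
  Let \(I\) be the poset of finite subsets of \(\Lambda\sqcup\NN\).
  By induction on~\(\lvert j\rvert\),
  we choose \(\lambda(j)\in\Lambda\)
  above the elements of \(j\cap\Lambda\)
  and above \(\lambda(i)\) for all \(i<j\),
  and we put \(E_{j}\coloneqq M_{\lambda(j)}\).
  This determines \(e_{j}\) and~\(\phi_{ij}\).

  There are finitely many \(i<j\).
  So for large \(\lambda(j)\),
  the multiplication maps \(\Sym^{2}E_{i}\to B\)
  lift to maps \(\mu_{ij}\colon\Sym^{2}E_{i}\to E_{j}\).
  Finitely many of the identities in Definition~\ref{d:system}
  have \(j\) as their largest index.
  Each equates two maps from a finitely presented module to~\(E_{j}\)
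  that agree in~\(B\),
  so all of them hold after we enlarge~\(\lambda(j)\).
  The resulting map \(I\to\Lambda\) is monotone and cofinal.
\end{proof}

The next lemma is the only place where we use invariant theory.
Let \(R\) be a \(\QQ\)-algebra,
\(K\coloneqq\QQ^{n}\), and \(H\coloneqq\GL(K)\).
Fix a family of positive integers~\((d_{t})_{t}\).
Let \(D\) be the polynomial \(R\)-algebra that classifies
\(n\) vectors \(a_{1},\dotsc,a_{n}\) in~\(K\)
and a \(d_{t}\)-linear form~\(\omega_{t}\) on~\(K\) for each~\(t\).
The group~\(H\) acts on~\(D\) so that the tautological elements
\(a_{s}\in D\otimes K\) and
\(\omega_{t}\in D\otimes(K^{\vee})^{\otimes d_{t}}\) are invariant.
We write \(a\colon R^{n}\to D\otimes K\)
for the \(R\)-linear map sending the standard basis to~\((a_{s})_{s}\).

\begin{lemma}\label{l:eliminate}
  Let \(M=R^{n}/N\) be an \(R\)-module
  with \(d_{t}\)-linear forms~\(\omega_{t}^{0}\),
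  which we also regard as forms on~\(R^{n}\).
  Let \(x\colon D\to R\) classify
  the standard basis and the forms~\(\omega_{t}^{0}\).
  Suppose that \(J\subset\ker(x)\) is an \(H\)-stable ideal containing
  \[
    \omega_{t}(a(m_{1}),\dotsc,a(m_{d_{t}}))
    -\omega_{t}^{0}(m_{1},\dotsc,m_{d_{t}})
  \]
  for all~\(t\) and all \(m_{1},\dotsc,m_{d_{t}}\in R^{n}\).
  Let \(J'\) be the ideal generated by
  the coordinates of \(a(\nu)\) for \(\nu\in N\),
  and put \(\overline{D}\coloneqq D/(J+J')\).
  Then the maps
  \[
    R\to\overline{D}^{H},\qquad
    a\colon M\to(\overline{D}\otimes K)^{H}
  \]
  are bijective.
\end{lemma}

\begin{proof}
  By the first fundamental theorem of invariant theory,
  \((K^{\otimes b}\otimes(K^{\vee})^{\otimes c})^{H}\)
  vanishes for \(b\neq c\)
  and is spanned by the permutations of the factors for \(b=c\);
  see \cite[Section~5.3]{GoodmanWallach09}.
  Call \(\omega_{t}(a_{s_{1}},\dotsc,a_{s_{d_{t}}})\in D\)
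  a \emph{contraction}.
  Leaving one slot empty gives an element of \(D\otimes K^{\vee}\),
  which we call a \emph{partial contraction}.
  By polarization, the theorem has the following consequences.
  The \(R\)-algebra \(D^{H}\) is generated by the contractions,
  and as modules over~\(D^{H}\),
  \begin{itemize}
    \item
      \((D\otimes K)^{H}\) is generated by the~\(a_{s}\);
    \item
      \((D\otimes K^{\vee})^{H}\) is generated by
      the partial contractions~\(h\);
    \item
      \((D\otimes\End K)^{H}\) is generated by
      \(\id\) and the elements \(a_{s}\otimes h\).
  \end{itemize}
  Every contraction is congruent modulo~\(J\) to an element of~\(R\).
  As taking invariants is exact, both maps are surjective.

  For injectivity, consider \(x\colon D^{H}\to R\) and the composite
  \[
    x'\colon(D\otimes K)^{H}\xrightarrow{x\otimes\id}R^{n}\to M.
  \]
  They induce left inverses of our two maps,
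  provided that they vanish on
  \((J+J')^{H}\) and \(((J+J')\otimes K)^{H}\).
  By exactness, we may treat \(J\) and~\(J'\) separately.
  The case of~\(J\) holds by assumption.

  The ideal~\(J'\) is the image of the equivariant map
  \(\bigoplus_{\nu\in N}D\otimes K^{\vee}\to D\)
  given by evaluation at the~\(a(\nu)\).
  Hence \((J')^{H}\) is generated over~\(D^{H}\)
  by the elements \(h(a(\nu))\), with \(h\) a partial contraction.
  The map~\(x\) sends such an element to
  \(\omega_{t}^{0}(\dotsc,\nu,\dotsc)=0\).
  Likewise, \(J'\otimes K\) is the image of the evaluation map
  \(\bigoplus_{\nu\in N}D\otimes\End K\to D\otimes K\).
  Its invariants are thus generated by
  the elements \(a(\nu)\) and \(h(a(\nu))a_{s}\),
  and \(x'\) vanishes on these.
\end{proof}

\begin{theorem}\label{t:main}
  For a map \(A\to B\) of \(\QQ\)-algebras, the following are equivalent:
  \begin{enumerate}
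    \item\label{i:pure}
      It is pure.
    \item\label{i:inv}
      It is isomorphic to \(R^{G}\to S^{G}\),
      where \(G\) is a product of general linear groups
      and \(R\to S\) is a \(G\)-equivariant faithfully flat map.
    \item\label{i:bc}
      It becomes an fpqc cover
      after base change along a good quotient \(A\to R\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  In the situation of~\eqref{i:inv},
  the map \(R\otimes_{A}B\to S\) shows~\eqref{i:bc}.
  In the situation of~\eqref{i:bc},
  the composite \(A\to R\to R\otimes_{A}B\) is pure
  and factors through~\(B\), which shows~\eqref{i:pure}.

  Assume~\eqref{i:pure},
  and write \(B=\varinjlim_{i\in I}E_{i}\) as in Lemma~\ref{l:system}.
  The map \(e_{i}\colon A\to E_{i}\) is pure,
  because \(A\to B\) factors through it.
  Its cokernel is finitely presented,
  so it splits \cite[I.2]{Lazard69}.
  Choose \(c_{i}\colon E_{i}\to A\) with \(c_{i}(e_{i})=1\);
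  we ask for no compatibility among these.
  Choose also surjections \(A^{n_{i}}\to E_{i}\),
  and put \(K_{i}\coloneqq\QQ^{n_{i}}\).

  For a subset \(P\subset I\) and an \(A\)-algebra~\(C\),
  consider the following data:
  \begin{itemize}
    \item
      a \(P\)-system over~\(C\)
      with underlying modules \(C\otimes K_{i}\);
    \item
      \(A\)-linear maps \(f_{i}\colon E_{i}\to C\otimes K_{i}\)
      for \(i\in P\) that preserve \(e\), \(\phi\), and~\(\mu\);
    \item
      \(C\)-linear maps \(\gamma_{i}\colon C\otimes K_{i}\to C\)
      for \(i\in P\) with \(\gamma_{i}f_{i}=c_{i}\).
  \end{itemize}
  These are matrices subject to polynomial equations,
  so they are classified by an \(A\)-algebra~\(R_{P}\).
  The group \(G_{P}\coloneqq\prod_{i\in P}\GL(K_{i})\)
  acts on~\(R_{P}\) by change of basis,
  and the tautological data are invariant.
  We claim that the maps
  \begin{equation}\label{eq:claim}
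    A\to R_{P}^{G_{P}},\qquad
    f_{j}\colon E_{j}\to(R_{P}\otimes K_{j})^{G_{P}}\quad(j\in P)
  \end{equation}
  are bijective.

  The ring~\(R_{P}\) is the filtered colimit
  of the rings attached to the finite subsets of~\(P\),
  and invariants commute with filtered colimits.
  We may thus assume that \(P\) is finite
  and argue by induction, starting from \(R_{\emptyset}=A\).
  Take a minimal element \(i\in P\),
  and put \(P'\coloneqq P\setminus\{i\}\).
  We apply Lemma~\ref{l:eliminate} over the ring~\(R_{P'}\),
  with \(K=K_{i}\) and \(M=R_{P'}\otimes_{A}E_{i}\).

  By minimality, no map \(\phi\) or~\(\mu\)
  of the \(P\)-system has target \(C\otimes K_{i}\).
  So to extend data from~\(P'\) to~\(P\),
  we need only specify vectors and forms on~\(K_{i}\).
  The vectors~\(a_{s}\) are the images under~\(f_{i}\)
  of the \(n_{i}\) generators of~\(E_{i}\).
  The forms~\(\omega_{t}\) are \(\gamma_{i}\)
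  and the coordinates of \(\phi_{ij}\) and~\(\mu_{ij}\)
  for \(j\in P\) with \(j>i\).
  The distinguished element must be \(a(\tilde{e})\),
  where \(\tilde{e}\in A^{n_{i}}\) is a fixed lift of~\(e_{i}\).
  As the forms \(\omega_{t}^{0}\) on~\(M\),
  we take \(c_{i}\) and the coordinates of
  \(f_{j}\phi_{ij}\) and~\(f_{j}\mu_{ij}\),
  where \(\phi_{ij}\) and~\(\mu_{ij}\) now belong to the system~\(E\).

  We then have \(R_{P}=D/(J+J')\).
  Here \(J'\) expresses that \(a\) factors through~\(M\),
  and \(J\) is generated by the remaining equations involving~\(i\).
  Each of these is the vanishing of an invariant tensor,
  so \(J\) is \(\GL(K_{i})\)-stable.
  The equations are of two kinds.
  Those saying that \(f_{i}\) preserves \(\phi\) and~\(\mu\)
  and that \(\gamma_{i}f_{i}=c_{i}\)
  are the elements displayed in Lemma~\ref{l:eliminate},
  and they vanish at~\(x\) by definition.
  The others are the symmetry of~\(\mu_{ij}\)
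  and the identities of Definition~\ref{d:system}
  with smallest index~\(i\).
  At~\(x\), such an identity with largest index~\(l\)
  is the image under~\(f_{l}\) of the same identity for~\(E\),
  because the maps \((f_{j})_{j\in P'}\)
  preserve \(e\), \(\phi\), and~\(\mu\).
  Hence \(x(J)=0\), and the lemma gives
  \(G_{P'}\)-equivariant isomorphisms
  \[
    R_{P}^{\GL(K_{i})}\simeq R_{P'},\qquad
    (R_{P}\otimes K_{i})^{\GL(K_{i})}\simeq R_{P'}\otimes_{A}E_{i}.
  \]
  Now take \(G_{P'}\)-invariants.
  The first isomorphism and the inductive hypothesis
  give~\eqref{eq:claim} except for \(j=i\).
  That case follows from the second isomorphism,
  as exactness of invariants gives
  \((R_{P'}\otimes_{A}E_{i})^{G_{P'}}
  \simeq R_{P'}^{G_{P'}}\otimes_{A}E_{i}\simeq E_{i}\).
  This proves the claim.

  Finally, put
  \[
    G\coloneqq G_{I},\qquad
    R\coloneqq R_{I},\qquad
    S\coloneqq\varinjlim_{i\in I}R\otimes K_{i}.
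  \]
  As the colimit of the tautological \(I\)-system,
  \(S\) is a \(G\)-equivariant \(R\)-algebra,
  and the~\(f_{i}\) define an \(A\)-algebra map \(B\to S\).
  By~\eqref{eq:claim}, we have \(A\simeq R^{G}\) and \(B\simeq S^{G}\).
  The \(R\)-module~\(S\) is flat,
  being a filtered colimit of free modules.
  The map \(R\to S\) is the colimit of the maps
  \(f_{i}(e_{i})\colon R\to R\otimes K_{i}\),
  which are split by the~\(\gamma_{i}\).
  It is therefore pure as well as flat, that is, faithfully flat.
\end{proof}

\begin{corollary}\label{c:generate}
  The pure topology on affine \(\QQ\)-schemes
  is generated by the flat covers and the good quotients.
  It is also generated by the flat covers and the module-split maps.
  A flat sheaf on affine \(\QQ\)-schemes is a pure sheaf
  if and only if it satisfies descent
  along every base change of a good quotient.
\end{corollary}

\begin{proof}
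  All the proposed generators are pure covers.
  Conversely, by Theorem~\ref{t:main},
  every pure cover \(\Spec B\to\Spec A\) is refined by
  the composite \(\Spec S\to\Spec R\to\Spec R^{G}\).
  The last assertion follows,
  since the covers along which a presheaf satisfies descent
  after every base change form a topology.
\end{proof}

We turn to characteristic \(p>0\).
General linear groups are no longer linearly reductive,
and their classical invariant rings
are usually not pure subrings~\cite{HJPS23}.
We show that no other group,
and indeed no module-split map, can take their place.

Let \(k\) be a field containing \(\FF_{p^{2}}\),
and let \(\Gamma\) be the additive group of~\(\FF_{p^{2}}\).
It acts by translation
on the space~\(V\) of polynomials in \(k[\tau]\) of degree less than~\(p\).
This is the restriction of the Steinberg module of \(\operatorname{SL}_{2}\).
Write \(\Nm\coloneqq\sum_{g\in\Gamma}g\) for the norm in~\(k\Gamma\).
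For a \(k\Gamma\)-module~\(W\),
we call \(w\in W^{\Gamma}\) \emph{negligible}
if \(\id\otimes w\in\Nm(\End V\otimes W)\).
Norms are negligible,
and \(k\Gamma\)-linear maps preserve negligible elements.

\begin{lemma}\label{l:negligible}
  The following hold:
  \begin{enumerate}
    \item\label{i:one}
      The element \(1\in k\) is not negligible.
    \item\label{i:cancel}
      If \(w\in W^{\Gamma}\) and
      \(w\otimes\id\in W\otimes\End V\) is negligible, then so is~\(w\).
    \item\label{i:nil}
      If \(\Gamma\) acts on a \(k\)-algebra~\(T\)
      and \(X\in(\End V\otimes T)^{\Gamma}\),
      then \(\tr(X)^{p+1}\in\Nm(T)\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Higman's criterion~\cite{Higman54},
  \(\id\in\Nm(\End V)\) only if \(V\) is projective.
  But \(k\Gamma\) is a local ring of dimension~\(p^{2}\) over~\(k\),
  while \(\dim V=p\).
  This gives~\eqref{i:one}.
  For~\eqref{i:cancel}, apply the map
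  \(\End V\otimes W\otimes\End V\to\End V\otimes W\)
  that composes the outer factors.

  For~\eqref{i:nil},
  let \(V'\subset k[\tau]\) be spanned by \(\tau^{pi}\) for \(0\leq i<p\).
  In the monomial bases,
  the matrices of~\(\Gamma\) on~\(V'\)
  are the entrywise \(p\)th powers of those on~\(V\).
  Hence the entrywise \(p\)th power~\(X'\) of~\(X\)
  lies in \((\End V'\otimes T)^{\Gamma}\),
  and \(\tr(X\otimes X')=\tr(X)^{p+1}\).
  Multiplication identifies \(V\otimes V'\)
  with the polynomials of degree less than~\(p^{2}\),
  and evaluation identifies these with the functions on~\(\Gamma\).
  So \(V\otimes V'\) has a basis
  that \(\Gamma\) permutes simply transitively.
  In this basis, the trace of the invariant matrix \(X\otimes X'\)
  is the norm of any of its diagonal entries.
\end{proof}

The construction below is a matrix version
of the one in~\cite{AokiBurklund26}.

\begin{theorem}\label{t:p}
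  Let \(k\) be a field of characteristic \(p>0\)
  and \(\kappa\) an infinite regular cardinal.
  There is a \(k\)-algebra~\(A\) with the following property.
  If \(A\to R\) is module-split and \(R\to S\) is faithfully flat,
  then no \(A\)-linear map \(A^{[\kappa]}\to S\) sends \(1\) to~\(1\).

  In particular, the pure map \(A\to A^{[\kappa]}\)
  does not become an fpqc cover after any module-split base change.
  Nor does it arise from an equivariant faithfully flat map
  by taking invariants under a linearly reductive group scheme.
\end{theorem}

\begin{proof}
  We may enlarge~\(k\) so that it contains~\(\FF_{p^{2}}\).
  Let \(L\) be the polynomial ring over~\(k\)
  on the entries of generic matrices
  \(c_{\beta}\in\End V\otimes L\) for \(\beta<\kappa\).
  We let \(\Gamma\) act on~\(L\) so that each \(c_{\beta}\) is invariant.
  Put
  \[
    T\coloneqq
    \frac{L[u_{1},u_{2},v_{1},v_{2},z_{\alpha}\mid\alpha<\kappa]}
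    {\langle\text{entries of }z_{\alpha}(c_{\beta}-c_{\alpha})
      \mid\alpha\leq\beta<\kappa\rangle},
    \qquad
    A\coloneqq T^{\Gamma},
  \]
  where \(g\in\Gamma\) sends \(u_{i}\) to \(u_{i}+gv_{i}\)
  and fixes \(v_{i}\) and~\(z_{\alpha}\).
  For an \(A\)-module~\(N\), define
  \begin{align*}
    N^{\sharp}&\coloneqq\operatorname{eq}\bigl(
      (T[v_{1}^{-1}]\otimes_{A}N)\times(T[v_{2}^{-1}]\otimes_{A}N)
      \rightrightarrows T[(v_{1}v_{2})^{-1}]\otimes_{A}N\bigr),\\
    \cE(N)&\coloneqq(\End V\otimes_{k}N^{\sharp})^{\Gamma}.
  \end{align*}
  Both are \(A\)-linear functors of~\(N\).
  If \(N\) is an \(A\)-algebra,
  then \(N^{\sharp}\) is an \(N\)-algebra with a \(\Gamma\)-action.
  As \(T\) is a polynomial ring in \(v_{1}\) and~\(v_{2}\) over a subring,
  we have \(A^{\sharp}=T\).
  In particular, \(c_{\alpha}\in\cE(A)\).

  Suppose that \(\rho\colon R\to A\) is an \(A\)-linear retraction,
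  that \(R\to S\) is faithfully flat,
  and that \(f\colon A^{[\kappa]}\to S\) is \(A\)-linear with \(f(1)=1\).
  We reach a contradiction in three steps:
  \begin{enumerate}
    \item\label{s:limit}
      There is \(y\in\cE(S)\) with
      \(z_{\alpha}y=z_{\alpha}c_{\alpha}\) for all~\(\alpha\).
    \item\label{s:nil}
      There are \(x_{\alpha}\in(R^{\sharp})^{\Gamma}\) with
      \(z_{\alpha}x_{\alpha}=z_{\alpha}\tr(c_{\alpha})\)
      such that all sufficiently long products of them are norms.
    \item\label{s:no}
      No such family exists.
  \end{enumerate}

  For~\eqref{s:limit},
  note that \(\Gamma\) acts on \(u_{i}/v_{i}\) by translation.
  So \(T[v_{i}^{-1}]\) is a \(\Gamma\)-Galois extension
  of~\(A[v_{i}^{-1}]\).
  Since \(\Gamma\) is finite,
  \((T^{[\kappa]})^{\Gamma}=A^{[\kappa]}\),
  and Galois descent gives
  \(T[v_{i}^{-1}]\otimes_{A}A^{[\kappa]}\simeq T^{[\kappa]}[v_{i}^{-1}]\).
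  We obtain an equivariant \(T\)-algebra map
  \(T^{[\kappa]}\to(A^{[\kappa]})^{\sharp}\).
  The family \((c_{\beta})_{\beta<\kappa}\) thus defines
  an element of \(\cE(A^{[\kappa]})\) satisfying the required equations.
  Let \(y\) be its image under~\(\cE(f)\).

  For~\eqref{s:nil},
  flatness gives \(\cE(S)\simeq\cE(R)\otimes_{R}S\).
  Hence \(y\) is an \(S\)-linear combination
  of finitely many \(X_{1},\dotsc,X_{m}\in\cE(R)\).
  By~\eqref{s:limit}, each \(z_{\alpha}c_{\alpha}\)
  lies in the \(S\)-span of the~\(z_{\alpha}X_{j}\),
  and by faithful flatness it lies in their \(R\)-span.
  Choose \(t_{\alpha}\in\sum_{j}RX_{j}\)
  with \(z_{\alpha}t_{\alpha}=z_{\alpha}c_{\alpha}\),
  and put \(x_{\alpha}\coloneqq\tr(t_{\alpha})\).
  A product of more than \(mp\) of the~\(x_{\alpha}\)
  lies in the ideal of \((R^{\sharp})^{\Gamma}\)
  generated by the \(\tr(X_{j})^{p+1}\).
  The norms form an ideal,
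  so such a product is a norm by Lemma~\ref{l:negligible}\,\eqref{i:nil}.

  For~\eqref{s:no},
  let \(\theta\colon R^{\sharp}\to L\)
  be the composite of \(\rho^{\sharp}\colon R^{\sharp}\to T\)
  with the map killing all \(u_{i}\), \(v_{i}\), and~\(z_{\alpha}\).
  It is \(k\Gamma\)-linear.
  The element \(\theta(1)=1\) is not negligible,
  by Lemma~\ref{l:negligible}\,\eqref{i:one} and the augmentation \(L\to k\).
  So by~\eqref{s:nil} there is a product~\(\pi\) of the~\(x_{\alpha}\),
  possibly empty, of maximal length
  such that \(\theta(\pi)\) is not negligible.
  Choose \(\alpha<\kappa\) such that \(\theta(\pi)\) lies in
  the subring~\(L_{<\alpha}\) generated by
  the entries of \(c_{\beta}\) for \(\beta<\alpha\).
  Since \(z_{\alpha}\) and \(\tr(c_{\alpha})\) lie in~\(A\), we have
  \[
    z_{\alpha}\rho^{\sharp}(\pi x_{\alpha})
    =z_{\alpha}\rho^{\sharp}(\pi)\tr(c_{\alpha}).
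  \]
  The ring \(T/\langle u_{1},u_{2},v_{1},v_{2}\rangle\)
  is graded by the monomials in the~\(z_{\beta}\).
  Its component at the monomial~\(z_{\alpha}\) is \(L/\ker(r)\),
  where \(r\colon L\to L\) is the equivariant map
  given by \(c_{\beta}\mapsto c_{\min(\alpha,\beta)}\).
  Taking this component of the equation, we get
  \[
    r\theta(\pi x_{\alpha})=\theta(\pi)\tr(c_{\alpha}).
  \]
  The left side is negligible by the maximality of~\(\pi\).
  The right side lies in the \(k\Gamma\)-summand of~\(L\)
  spanned over~\(L_{<\alpha}\) by the entries of~\(c_{\alpha}\).
  The trace pairing identifies this summand
  with \(L_{<\alpha}\otimes\End V\),
  and the right side with \(\theta(\pi)\otimes\id\).
  By Lemma~\ref{l:negligible}\,\eqref{i:cancel},
  \(\theta(\pi)\) is negligible, contrary to its choice.
\end{proof}

\begin{remark}
  A ring that is not a \(\QQ\)-algebra
  has a residue field of positive characteristic.
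  So for a base ring~\(k\),
  Theorems~\ref{t:main} and~\ref{t:p} show that
  every pure map of \(k\)-algebras becomes an fpqc cover
  after some module-split base change
  if and only if \(k\) is a \(\QQ\)-algebra.
  Theorem~\ref{t:p} also excludes refinements
  by a tower \(A\to R\to S\to S'\)
  whose steps are module-split, faithfully flat, and module-split.
  We do not know whether longer towers suffice,
  so the question of Andr\'e and Fiorot
  remains open in positive characteristic.
\end{remark}

\begin{remark}
  The content of Theorem~\ref{t:main} lies in faithfulness.
  Any injection \(A\to B\), in any characteristic,
  is the degree-zero part of the graded localization
  \(A+tB[t]\to B[t^{\pm1}]\).
\end{remark}

\begin{remark}
  Our construction uses infinitely many general linear groups
  even when \(A\to B\) is finite.
  For finitary sheaves this does no harm.
  Suppose that \(F\) is a flat sheaf of \(n\)-truncated anima
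  on affine \(\QQ\)-schemes
  that preserves filtered colimits of rings.
  In Theorem~\ref{t:main},
  \(R\) is the filtered union
  of its finitely generated \(G\)-stable subalgebras~\(R'\),
  and \(R^{G}\to R\) is the colimit of the maps \((R')^{G}\to R'\).
  Totalizations of \(n\)-truncated anima commute with filtered colimits,
  so the proof of \cite[Lemma~5]{AokiBurklund26} shows that
  singleton \(\tau_{F}\)-covers are closed under filtered colimits.
  Hence \(F\) is a pure sheaf as soon as
  \(X\to X/\!\!/G\) is a \(\tau_{F}\)-cover
  whenever \(G\) is a finite product of general linear groups
  acting on an affine \(\QQ\)-scheme~\(X\) of finite type.
\end{remark}

\end{document}
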